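\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\bP{{\mathbb P}}
\def\bD{{\mathbb D}}
\def\cL{{\mathcal L}}
\def\cV{{\mathcal V}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\pr{\mathop{\rm pr}\nolimits}
\def\codim{\mathop{\rm codim}\nolimits}
\def\Supp{\mathop{\rm Supp}\nolimits}
\let\ep=\varepsilon
\let\wt=\widetilde
\let\ol=\overline

\begin{document}
\title[Analytic sets of slow growth]{Analytic Sets of Slow Growth\\ and Subvarieties of Complex Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi:\bC^g\to A$ be the universal covering of a complex torus, and let $V\subset\bC^g$ be a closed analytic set. We study how the volume growth of $V$ constrains the closure of $\pi(V)$, with no assumption on the topology or the conformal type of $V$.

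If $A$ is a simple abelian variety, we show that the codimension of the Zariski closure of $\pi(V)$ is at most half the lower order of $V$. This bound is attained for every subvariety and every dimension of $V$. More generally, for any subvariety $X$ of an abelian variety we compute the least possible growth of a $p$-dimensional analytic subset of $\pi^{-1}(X)$. For an arbitrary torus, we prove that a set of order zero is never Zariski dense in a subvariety of general type, and that the Euclidean closure of the image of a set of order less than two contains the image of an affine space of the same dimension. The proofs rely on Aleksandrov's estimate for the real Monge--Amp\`ere equation and on a weighted Lelong--Jensen formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A=\bC^g/\Lambda$ be a complex torus, and let $\pi:\bC^g\to A$ be the projection. For $K\subset A$ we write $\wt K:=\pi^{-1}(K)$. If $V\subset\bC^g$ is an irreducible algebraic variety, the Ax--Lindemann theorem \cite{Ax}, \cite{PZ} says that the Zariski closure of $\pi(V)$ is a translate of a subtorus. The Bloch--Ochiai theorem \cite{Bloch}, \cite{Och}, \cite{Kawa} gives the same conclusion when $V$ is the image of an entire curve.

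The conclusion fails for general closed analytic sets: one can take a component of $\wt X$, for any subvariety $X\subset A$. Such a set is large, and it is natural to ask how large a counterexample has to be.

Let $V\subset\bC^g$ be a closed analytic set of pure dimension $p\geq1$, and let $\sigma_V$ be its $2p$-dimensional volume measure. We set
$$n_V(r):=\frac{\sigma_V\big(B(0,r)\big)}{r^{2p}},\qquad
\underline\rho(V):=\liminf_{r\to\infty}\frac{\log n_V(r)}{\log r}.$$
The number $\underline\rho(V)$ is the \emph{lower order} of $V$; it does not depend on the center of the balls. By a theorem of Stoll \cite{Stoll}, the function $n_V$ is bounded if and only if $V$ is algebraic. Our problem is thus to find what remains of the Ax--Lindemann theorem when $n_V$ is allowed to tend to infinity.

\smallskip
\noindent Several extensions of this theorem are known. Ullmo--Yafaev \cite{UY1}, \cite{UY2}, Peterzil--Starchenko \cite{PS} and Dinh--Vu \cite{DV} studied the Zariski and Euclidean closures of $\pi(V)$ when $V$ is algebraic or definable in an o-minimal structure. This does not cover transcendental closed analytic sets, which are never definable. P\u aun--Sibony \cite{PaS} treated some transcendental sets, under hypotheses on the conformal type and the Euler characteristic of the curves they contain. We know of no earlier result which assumes only a polynomial bound on the volume.

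\smallskip
\noindent For simple abelian varieties we obtain a complete answer.

\begin{theorem}\label{simple}
Let $A$ be a simple abelian variety, and let $V\subset\bC^g$ be an irreducible closed analytic set of positive dimension. Then the Zariski closure $X$ of $\pi(V)$ satisfies
$$\codim X\leq\tfrac12\,\underline\rho(V).$$
Conversely, let $X\subset A$ be any irreducible subvariety and let $1\leq p\leq\dim X$. Then $X$ is the Zariski closure of $\pi(V)$ for an irreducible $V$ of dimension $p$ such that $n_V(r)=O(r^{2\codim X})$.
\end{theorem}

In other words, the abelian functions restricted to $V$ have transcendence degree at least $g-\underline\rho(V)/2$. In particular $\pi(V)$ is Zariski dense as soon as $\underline\rho(V)<2$.

For a general abelian variety, the codimension is replaced by the following invariant.

\begin{defn}
For an irreducible subvariety $Y\subset A$, let $\langle Y\rangle$ be the smallest translate of a subtorus containing $Y$. For an algebraic subset $X\subset A$ and $1\leq p\leq\dim X$, we set
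$$\delta_p(X):=\min\big\{\dim\langle Y\rangle-\dim Y\ :\ Y\subset X\hbox{ irreducible},\ \dim Y\geq p\big\}.$$
\end{defn}

\begin{theorem}\label{exact}
Let $X$ be an algebraic subset of an abelian variety, let $1\leq p\leq\dim X$, and put $k:=p+\delta_p(X)$. There exists $c>0$ such that every closed analytic set $V\subset\wt X$ of pure dimension $p$ satisfies
$$\sigma_V\big(B(x,r)\big)\geq c\,r^{2k}\qquad\hbox{for all }x\in V,\ r\geq1.$$
Moreover, there is an irreducible such $V$ with $\sigma_V(B(0,r))=O(r^{2k})$.
\end{theorem}

The constant $c$ is independent of $V$. This gives a finiteness statement for linear sections, which are in general not periodic.

\begin{corollary}\label{finite}
Let $X$ be an irreducible subvariety of a simple abelian variety. There exists an integer $N$ such that $\wt X\cap P$ has at most $N$ irreducible components, for every affine subspace $P\subset\bC^g$ with $\dim P>\codim X$.
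\end{corollary}

The same method applies to the Euclidean closure.

\begin{theorem}\label{flow}
Let $A$ be any complex torus, and let $V\subset\bC^g$ be a closed analytic set of pure dimension $p\geq1$ with $\liminf_{r\to\infty}n_V(r)/r^2=0$. Then the Euclidean closure of $\pi(V)$ contains $\pi(P)$ for some complex affine subspace $P$ of dimension $p$. This may fail when $n_V(r)=O(r^2)$.
\end{theorem}

If $X$ contains a translate of a subtorus of dimension $p$, then Theorem \ref{exact} gives no information, even when $X$ is of general type. In that case we use a different argument. Recall that an irreducible subvariety of a torus is of general type if and only if its stabilizer is finite \cite{Ueno}.

\begin{theorem}\label{bloch}
Let $X$ be an irreducible subvariety of a complex torus, of positive dimension and with finite stabilizer. There exist $\gamma>0$ and a proper analytic subset $Z\subset X$ such that $\underline\rho(V)\geq\gamma$ for every irreducible closed analytic set $V\subset\wt X$ of positive dimension with $\pi(V)\not\subset Z$.
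\end{theorem}

Hence if $V$ is irreducible, of positive dimension and of lower order zero, then the Zariski closure of $\pi(V)$ is invariant under a subtorus of positive dimension. It need not be a translate of a subtorus, even if $n_V(r)=O(\log^2r)$; an example is given in the last section. We do not determine the best exponent $\gamma$ in Theorem \ref{bloch}.

\smallskip
\noindent The idea behind Theorem \ref{exact} is as follows. By Ax's theorem, the tangent spaces of $V$ span at least $k$ directions inside each ball of fixed radius. Their average is then a field of nonnegative matrices of rank at least $k$, and it is divergence free. Such a field cannot be concentrated on a set of less than $2k$ real dimensions.

We prove this last fact by testing the field against a solution of the Monge--Amp\`ere equation. This use of Aleksandrov's estimate is due to Fabes--Stroock \cite{FS}; see also D.~Serre \cite{Serre}. At small scales, relations between the rank of a closed positive current and the dimension of its trace measure were found by Dujardin \cite{Duj}; see \cite{ADHR} for general linear constraints. For Theorem \ref{bloch} we combine the mass concentration theorem of Demailly--P\u aun \cite{DP} with a monotonicity formula for subharmonic weights.

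\section{Preliminaries}

\subsection{The tangent tensor of an analytic set}

For a Hermitian matrix $a=(a_{jl})$ and a smooth function $u$ we write
$$a\cdot\cL u:=\sum_{j,l}a_{jl}\,\frac{\partial^2u}{\partial z_j\partial\ol z_l},$$
and we denote by $\lambda_1(a)\geq\dots\geq\lambda_g(a)$ the eigenvalues of $a$.

Let $V$ be a closed analytic set of pure dimension $p$. At a regular point $y$, let $\Pi_y$ be the matrix of the orthogonal projection onto $T_yV$. For a bounded Borel set $E$ we put
$$S_V(E):=\int_E\Pi_y\,d\sigma_V(y).$$
Since the current $[V]$ is closed, we have
$$\int\Pi_y\cdot\cL u(y)\,d\sigma_V(y)=0\qquad\hbox{for all }u\in C^\infty_c(\bC^g).\leqno(1)$$

We denote by $b_p$ the volume of the unit ball of $\bC^p$. By Lelong's theorem, $r^{-2p}\sigma_V(B(x,r))$ is nondecreasing in $r$, and it is at least $b_p$ if $x\in V$.

We also need the support theorems \cite[Chapter III, \S2]{Dem}. A closed positive current of bidimension $(p,p)$ supported on an analytic set of dimension less than $p$ is zero. If it is supported on a connected complex submanifold of dimension $p$, it is a constant multiple of the current of integration.

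\subsection{A few known results}

We list the other statements which will be used.

\smallskip
\noindent(a) \emph{The Monge--Amp\`ere equation.} Let $D\subset\bR^d$ be a ball of radius $R$, and let $f>0$ be smooth on $\ol D$. There is a convex function $u\in C^\infty(\ol D)$ with $\det D^2u=f$ and $u|_{\partial D}=0$, by \cite{CNS}. Aleksandrov's estimate \cite[Theorem 1.4.2]{Gut} gives
$$\sup_D|u|\leq C_d\,R\,\Big(\int_Df\Big)^{1/d}.$$

\noindent(b) \emph{Ax's theorem} \cite{Ax}. Assume that $A$ is an abelian variety. Let $U\subset\bC^g$ be a connected locally closed complex submanifold, contained in an algebraic variety $W\subset\bC^g$, and let $Y$ be the Zariski closure of $\pi(U)$. Then
$$\dim W+\dim Y\geq\dim\langle Y\rangle+\dim U.$$

\noindent(c) \emph{Volumes in families.} Let $(E_t)$ be the fibers of a relatively compact subanalytic set. The set of points where $E_t$ has real dimension at most $d$ has $d$-dimensional Hausdorff measure bounded independently of $t$. This follows from Gabrielov's uniform bound on the number of connected components and from the Cauchy--Crofton formula; see \cite{CY}.

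\smallskip
\noindent(d) \emph{Kähler currents.} Let $(M,\omega_M)$ be a compact K\"ahler manifold, and let $\alpha\geq0$ be a smooth closed $(1,1)$-form with $\int_M\alpha^{\dim M}>0$. Then $\alpha+dd^c\varphi\geq\ep\,\omega_M$ for some $\ep>0$ and some quasi-psh function $\varphi\leq0$ which is smooth outside a proper analytic subset and tends to $-\infty$ along it. This is \cite[Theorem 2.12]{DP}, combined with Demailly's regularization theorem, which is recalled there.

\section{An Inequality for Positive Tensors}

For $I\subset\{1,\dots,g\}$ with $|I|=k$, let $\pr_I:\bC^g\to\bC^k$ be the coordinate projection.

\begin{proposition}\label{abp}
Let $a$ be a smooth field of nonnegative Hermitian matrices on $\bC^g$ such that
$$\int a\cdot\cL u\,dx=0\qquad\hbox{for all }u\in C_c^\infty(\bC^g).\leqno(2)$$
Let $1\leq k\leq g$ and $r>0$. Let $\cV(r)$ be the largest Lebesgue measure of the sets $\pr_I\big(\Supp a\cap\ol B(0,r)\big)$, $|I|=k$. Then
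$$\int_{B(0,r)}\lambda_k(a)\,dx\leq C\,\frac{\cV(r)^{1/2k}}{r}\int_{B(0,2r)}\tr a\,dx,$$
where $C$ depends only on $g$.
\end{proposition}

\begin{proof}
Fix $I$ and $\tau>0$. Let $E_I:=\pr_I(\Supp a\cap\ol B(0,r))$, and let $D\subset\bC^k$ be the ball of radius $3r$ centered at $0$. Since $E_I$ is compact, there is a smooth function $f>0$ on $\ol D$ with $f\geq1$ on $E_I$ and $\int_Df\leq\cV(r)+\tau$. Let $u$ be given by (a), with $d=2k$. Then
$$m:=\sup_D|u|\leq Cr\big(\cV(r)+\tau\big)^{1/2k}.$$
By convexity, $|\nabla u|\leq m/r$ on the ball of radius $2r$.

We compare the real and complex Hessians of $u$, by an observation which goes back to Cheng and Yau. Let $H=D^2u$, and let $J$ be the multiplication by $i$. As a real quadratic form, $2\cL u$ equals $\frac12(H+J^tHJ)$. Its real determinant is at least $\det H$, by Minkowski's inequality, and it is the square of the complex determinant. Hence $\det\cL u\geq2^{-k}$ on $E_I$.

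Let $a_I$ be the principal submatrix of $a$ indexed by $I$, and let $v:=u\circ\pr_I$. We have $a\cdot\cL v\geq0$ on $B(0,2r)$. On $B(0,r)$, the arithmetic--geometric inequality gives
$$a\cdot\cL v\geq k\,(\det a_I\,\det\cL u)^{1/k}\geq\frac k2\,(\det a_I)^{1/k}.$$

Choose $\chi\in C_c^\infty(B(0,2r))$ with $0\leq\chi\leq1$, equal to $1$ on $B(0,r)$, and such that $r|\nabla\chi|+r^2|D^2\chi|\leq C$. We apply (2) to $\chi v$. The terms containing a derivative of $\chi$ are bounded by $Cmr^{-2}\tr a$, so
$$\int_{B(0,r)}(\det a_I)^{1/k}dx\leq\frac{Cm}{r^2}\int_{B(0,2r)}\tr a\,dx.$$
Finally, $\sum_I\det a_I$ is the $k$-th elementary symmetric function of the eigenvalues, so it is at least $\lambda_k(a)^k$. We sum over $I$ and let $\tau\to0$.
\end{proof}

\section{The Growth Theorem}

Let $A$ be a complex torus and let $K\subset A$ be compact. We fix integers $1\leq p<k\leq g$ and a real number $s\geq2$, and we make the following assumption.

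\medskip
\noindent(H) \emph{For every $x\in\bC^g$ and every affine subspace $P$ of dimension $k-1$, there is no closed positive current of bidimension $(p,p)$ on $B(x,s)$ whose support is contained in $\wt K\cap P$ and meets $\ol B(x,1)$.}
\medskip

\begin{theorem}\label{growth}
Under the assumption {\rm(H)}, there exists $c>0$ such that $\sigma_V(B(x,r))\geq c\,r^{2k}$ for every closed analytic set $V\subset\wt K$ of pure dimension $p$, every $x\in V$ and every $r\geq1$.
\end{theorem}

We first turn (H) into an inequality. The volume of $V$ in a unit ball may be arbitrarily large, so the estimate has to be homogeneous with respect to the mass.

\begin{lemma}\label{local}
For every $\ep>0$ there exists $C_\ep>0$ such that
$$\sigma_V\big(B(x,1)\big)\leq C_\ep\,\lambda_k\big(S_V(B(x,s))\big)+\ep\,\sigma_V\big(B(x,s)\big)$$
for every $V$ as above and every $x\in\bC^g$.
\end{lemma}

\begin{proof}
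Assume that the inequality with $C_\ep=j$ fails for $(V_j,x_j)$. After translating by elements of $\Lambda$ and passing to a subsequence, we have $x_j\to x$. Let $m_j:=\sigma_{V_j}(B(x_j,1))>0$. The currents $T_j:=m_j^{-1}[V_j-x_j]$ have mass at most $1/\ep$ on $B(0,s)$, so we may assume that they converge there to a closed positive current $T$. It is supported in $\wt K-x$, and its trace measure charges $\ol B(0,1)$.

We also have $\lambda_k\big(m_j^{-1}S_{V_j}(B(x_j,s))\big)\leq1/j$. Consider orthonormal eigenvectors for the last $g-k+1$ eigenvalues, and take their limits along a subsequence. We obtain a surjective linear map $\ell=(\ell_1,\dots,\ell_{g-k+1})$ such that
$$\frac1{m_j}\int_{B(x_j,s)}\big|d\ell_i|_{TV_j}\big|^2d\sigma_{V_j}\longrightarrow0\qquad\hbox{for each }i.$$
The Cauchy--Schwarz inequality gives $T\wedge d\ell_i=T\wedge d\ol\ell_i=0$. Hence $(\chi\circ\ell)\,T$ is closed for every smooth function $\chi$.

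Disintegrating the trace measure of $T$ with respect to $\ell$, we write $T=\int T_w\,d\nu(w)$, where $T_w$ is positive and supported in $(\wt K-x)\cap\ell^{-1}(w)$. For each test form $\phi$ and each $\chi$ we have $\int\chi(w)\langle T_w,d\phi\rangle\,d\nu(w)=0$. Letting $\phi$ run through a countable dense family, we see that $T_w$ is closed for almost every $w$. For a set of $w$ of positive measure, $T_w$ charges $\ol B(0,1)$. Since the fibers of $\ell$ have dimension $k-1$, this contradicts (H).
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
The assumption (H) is invariant under translations of $K$, and so are the constants of Lemma \ref{local}. We can thus assume that $x=0\in V$. Put $M(r):=\sigma_V(B(0,r))$.

Let $\eta\in C_c^\infty(B(0,2s))$ be an even function with $0\leq\eta\leq1$, equal to $1$ on $B(0,s)$, and define
$$a(x):=\int\eta(x-y)\,\Pi_y\,d\sigma_V(y).$$
This field satisfies (2), by (1) applied to $u*\eta$. Moreover $a(x)\geq S_V(B(x,s))$.

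Let $r\geq2s$. We integrate the inequality of Lemma \ref{local} over $x\in B(0,r)$. Since $r-1\geq r/2$ and $r+s\leq4r$, we get
$$b_gM(r/2)\leq C_\ep\int_{B(0,r)}\lambda_k(a)\,dx+\ep\,b_gs^{2g}M(4r).\leqno(3)$$

Next we bound the two factors in Proposition \ref{abp}; the constants may now depend on $s$. Clearly $\int_{B(0,2r)}\tr a\leq CM(4r)$. Choose a maximal $2$-separated subset of $V\cap\ol B(0,r+2s)$. The unit balls centered at its points are disjoint and contained in $B(0,4r)$, so by Lelong's theorem there are at most $M(4r)/b_p$ such points. The balls of radius $2s+2$ with the same centers cover $\Supp a\cap\ol B(0,r)$. Hence $\cV(r)\leq CM(4r)$.

We fix $\ep$ by the condition $\ep s^{2g}=\frac12\,8^{-2k}$. Then (3) and Proposition \ref{abp} give
$$M(r/2)\leq\Big(C\,\frac{M(4r)^{1/2k}}{r}+\frac12\,8^{-2k}\Big)M(4r).$$
Therefore either $M(4r)\geq8^{2k}M(r/2)$, or $M(4r)\geq c_1(4r)^{2k}$, with $c_1>0$ independent of $V$. In terms of $t=r/2$, this reads
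$$\frac{M(8t)}{(8t)^{2k}}\geq\min\Big(c_1,\frac{M(t)}{t^{2k}}\Big)\qquad\hbox{for all }t\geq s.$$
For $1\leq t\leq8s$, Lelong's theorem gives $M(t)/t^{2k}\geq b_p(8s)^{2p-2k}$. The theorem follows by induction.
\end{proof}

\section{The Ax--Lindemann Theorem for Sets of Finite Order}

We begin with an upper bound for linear sections.

\begin{lemma}\label{upper}
Let $X$ be an analytic subset of $A$. There exists $C>0$ with the following property. If $P$ is an affine subspace of dimension $k$ and $V$ is a union of $p$-dimensional irreducible components of $\wt X\cap P$, then $\sigma_V(B(0,r))\leq Cr^{2k}$ for $r\geq1$.
\end{lemma}

\begin{proof}
Up to translation by $\Lambda$, the sets $\wt X\cap P\cap B(y,1)$ belong to one relatively compact subanalytic family. At $\sigma_V$-almost every point of $V$, the set $\wt X\cap P$ has complex dimension $p$. By (c), $\sigma_V(B(y,1))$ is bounded independently of $P$ and $y$. It remains to cover $P\cap B(0,r)$ by $O(r^{2k})$ unit balls.
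\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
We first observe that, for an affine subspace $P$,
$$\dim(\wt X\cap P)\geq p\quad\Longrightarrow\quad\dim P\geq p+\delta_p(X).\leqno(4)$$
Indeed, let $U\subset\wt X\cap P$ be a connected submanifold of dimension $p$. The Zariski closure $Y$ of $\pi(U)$ is an irreducible subvariety of $X$ of dimension at least $p$, and we apply (b) with $W=P$.

If $\delta_p(X)=0$, the lower bound is Lelong's theorem. Otherwise $p<k\leq g$. By (4) and the support theorem, (H) holds for $K=X$ and $s=2$, so Theorem \ref{growth} gives the lower bound.

For the last assertion, let $Y$ realize the minimum $\delta:=\delta_p(X)$, and let $x$ be a regular point of $\wt Y$. Let $Q$ be the component of $\pi^{-1}\langle Y\rangle$ containing $x$. It is an affine space, and near $x$ the set $\wt Y$ is a submanifold of $Q$ of codimension $\delta$. Since $\delta<k\leq\dim Q$, there is an affine subspace $P\subset Q$ of dimension $k$ which meets $\wt Y$ transversally at $x$, inside $Q$. The component $V$ of $\wt Y\cap P$ through $x$ has dimension $p$, and Lemma \ref{upper} bounds its volume.
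\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
Since $A$ is simple, we have $\langle Y\rangle=A$ whenever $\dim Y>0$. Thus $\delta_p(X)=\codim X$ for $1\leq p\leq\dim X$, and the inequality follows from Theorem \ref{exact}.

Conversely, Theorem \ref{exact} gives an irreducible $V\subset\wt X$ of dimension $p$ with $n_V(r)=O(r^{2\codim X})$. By the inequality just proved, the Zariski closure of $\pi(V)$ has codimension at most $\codim X$. It is therefore equal to $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
Let $k=\dim P$ and $p=k-\codim X\geq1$. Every component of $\wt X\cap P$ has dimension at least $p$, and (4) shows that it has dimension exactly $p$. Let $V_1,\dots,V_N$ be distinct components. Theorem \ref{exact} gives $\liminf r^{-2k}\sigma_{V_i}(B(0,r))\geq c$ for each $i$. By Lemma \ref{upper} we have $N\leq C/c$, and these constants depend only on $X$ and $k$.
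\end{proof}

\begin{proof}[Proof of Theorem \ref{flow}]
We may assume that $p<g$. Let $K$ be the closure of $\pi(V)$, and suppose that $\wt K$ contains no affine subspace of dimension $p$. Since $A$ and the Grassmannian are compact, there exists $s\geq2$ such that $\wt K$ contains no flat complex $p$-dimensional ball of radius $s-1$.

Then (H) holds with $k=p+1$. Indeed, a current as in (H) would be a positive multiple of $[P\cap B(x,s)]$, with $P$ meeting $\ol B(x,1)$, and its support would contain such a ball. Theorem \ref{growth} gives $\liminf n_V(r)/r^2>0$, which is a contradiction.

For the last assertion, let $X$ be an irreducible hypersurface in a simple abelian variety of dimension greater than $p$. By Theorem \ref{exact}, $\wt X$ contains a set $V$ of dimension $p$ with $n_V(r)=O(r^2)$. By (4), it contains no affine subspace of dimension $p$.
\end{proof}

\section{Bloch's Theorem for Sets of Small Order}

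In this section we prove Theorem \ref{bloch}. The difficulty is that $V$ may stay extremely close to the translates of subtori contained in $X$, and be almost flat there. We will count only the part of $V\cap B(0,r)$ which lies at distance at least $\exp(-Cr^2)$ from the exceptional set.

\subsection{The weights}

Let $\nu:X'\to X$ be a resolution of singularities, with $X'$ K\"ahler. Let $\omega=dd^c|z|^2$, viewed as a form on $A$. For unit vectors $u,v\in\bC^g$, the formula $d(u,v)^2:=1-|\langle u,v\rangle|^2$ defines a distance on $\bP^{g-1}$. We put $\omega_v:=\omega-dd^c|\langle z,v\rangle|^2$. This is a closed semipositive form, and its kernel is $\bC v$.

Since the stabilizer of $X$ is finite, $v$ is not tangent to $X$ at a general point. Hence $\int_{X'}\nu^*\omega_v^{\dim X}>0$. By (d), there exist $c_v>0$ and $\varphi_v\leq0$ such that
$$\nu^*\omega_v+dd^c\varphi_v\geq2c_v\,\nu^*\omega.$$
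Finitely many of the balls $\{u:d(u,v)^2<c_v/2\}$ cover $\bP^{g-1}$. We call them $U_1,\dots,U_N$, and we denote by $v_i,c_i,\varphi_i$ the corresponding data. Let $(\theta_i)$ be a smooth partition of unity subordinate to $(U_i)$; we view the $\theta_i$ as functions on $\bC^g\setminus\{0\}$. We set
$$c_0:=\min_ic_i,\qquad\Phi:=\sum_i\varphi_i.$$
Let $Z\subset X$ be the union of $\nu(\{\Phi=-\infty\})$ and of the locus over which $\nu$ is not an isomorphism.

\subsection{The case of curves}

Let $V\subset\wt X$ be an irreducible closed analytic curve, and let $x\in V$ with $\pi(x)\notin Z$. We take $x$ as the origin of $\bC^g$. We work on the normalization of $V$, which maps holomorphically to $X'$. The area measure is denoted by $\sigma$, and $B_r$ stands for the set $\{|z|<r\}$ on this curve.

We define $\Delta$ by $dd^cu=(\Delta u)\,\omega$. If $\xi$ is the unit tangent vector at $z\neq0$, we put $\kappa:=d(\xi,z/|z|)^2$. Then
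$$\Delta|z|^2=1,\qquad\Delta\log|z|^2=\frac{\kappa}{|z|^2}.$$
The choice of $\varphi_i$ gives $\Delta\varphi_i\geq2c_i-d(\xi,v_i)^2$. With the triangle inequality we obtain
$$\Delta\varphi_i\geq-1\ \hbox{ everywhere},\qquad\Delta\varphi_i\geq c_0-2\kappa\ \hbox{ where }\theta_i>0.\leqno(5)$$

We need the following form of the Lelong--Jensen formula.

\begin{lemma}\label{mono}
Let $w\geq0$ be subharmonic, and let $\mu(t):=t^{-2}\int_{B_t}w\,d\sigma$. For $0<s<t$ we have
$$\mu(t)-\mu(s)\geq\int_{B_t\setminus B_s}\frac{w\,\kappa}{|z|^2}\,d\sigma.$$
\end{lemma}

\begin{proof}
Let $h_t:=\log(t^2/|z|^2)-1+|z|^2/t^2$ on $B_t$, extended by zero. The function $h:=h_t-h_s$ is nonnegative, of class $C^{1,1}$ and compactly supported. Hence $\int w\,\Delta h\,d\sigma\geq0$. We have $\Delta h=t^{-2}-s^{-2}$ on $B_s$ and $\Delta h=t^{-2}-\kappa/|z|^2$ on $B_t\setminus B_s$, which gives the result.
\end{proof}

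Consider now the truncated area
$$m(r):=r^{-2}\,\sigma\big(B_r\cap\{\Phi>-r^2\}\big).$$
For $R>0$, the function
$$w_R:=\max\Big(0,\ 2+\frac{\Phi+N|z|^2}{R^2}\Big)$$
is subharmonic by (5). Let $\mu_R$ be the associated function in Lemma \ref{mono}, and let $C_0:=N+2$. We have $w_R\geq1$ on $\{\Phi>-R^2\}$. On $B_R$ we have $w_R\leq C_0$, and $w_R$ vanishes unless $\Phi>-C_0R^2$. Therefore
$$\mu_R(R)\leq C_0R^{-2}\,\sigma\big(B_R\cap\{\Phi>-C_0R^2\}\big)\leq C_0^3\,m(C_0R).\leqno(6)$$

The main step is the next statement.

\begin{proposition}\label{double}
There exists $L>1$, depending only on $X$, such that $m(Lr)\geq2m(r)$ for all $r>0$.
\end{proposition}

\begin{proof}
The letter $C$ denotes constants which depend only on $X$. We will choose a large integer $\ell$, then a small $\ep>0$, and finally $L$. Suppose that $m(Lr)<2m$, where $m:=m(r)$.

Put $R:=Lr/C_0$ and $D:=\{\Phi>-R^2\}$. Lemma \ref{mono} and (6) give
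$$\sigma(D\cap B_s)\leq Cms^2\quad(s\leq R),\qquad\int_{D\cap B_R}\frac{\kappa}{|z|^2}\,d\sigma\leq Cm.\leqno(7)$$
If $L$ is large in terms of $\ell$ and $\ep$, the pigeonhole principle provides $t\geq r$ with $e^\ell t\leq\ep R$ such that
$$\int_\Omega\frac{\kappa}{|z|^2}\,d\sigma\leq\ep m,\qquad\hbox{where }\Omega:=D\cap\{e^{-\ell}t<|z|<e^{\ell}t\}.\leqno(8)$$
The first part of (7) also shows that $\int_\Omega|z|^{-2}d\sigma\leq C\ell m$.

\smallskip
\noindent$\bullet$ \emph{A substantial part of the curve is not too close to $Z$ at scale $t$.} We have $\mu_t(t)\geq\mu_t(r)\geq m$. By the first inequality in (6), the set $B_t\cap\{\Phi>-C_0t^2\}$ has area at least $mt^2/C_0$. It is contained in $D$ if $\ep$ is small, so by (7) its part inside the ball of radius $e^{-\ell/2}t$ has area at most $Cme^{-\ell}t^2$. Thus, for $\ell$ large,
$$\sigma(E)\geq\frac{mt^2}{2C_0},\qquad\hbox{where }E:=\{e^{-\ell/2}t\leq|z|<t,\ \Phi>-C_0t^2\}.\leqno(9)$$

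\smallskip
\noindent$\bullet$ \emph{The test functions.} Let
$$f_i:=\max\Big(0,\ 1+\frac{\varphi_i}{4C_0t^2}+\frac{\Phi}{R^2}\Big).$$
We have $0\leq f_i\leq1$, and $f_i=0$ outside $D$. Since $\varphi_i\geq\Phi$, all the $f_i$ are positive on $E$ when $\ep$ is small. By (5), on the set where $\theta_i>0$ we have, in the sense of distributions,
$$\Delta f_i\geq{\bf1}_{\{f_i>0\}}\Big(\frac{c_0-2\kappa}{4C_0t^2}-\frac N{R^2}\Big).\leqno(10)$$

Fix $G\in C_c^\infty((-1,1))$ with $0\leq G\leq1$, equal to $1$ on $[-\frac12,\frac12]$, and put $\chi:=G\big(\ell^{-1}\log(|z|/t)\big)$. The projection of the curve to $\bP^{g-1}$ is holomorphic, and its derivative has norm $\sqrt\kappa/|z|$. Hence
$$|\nabla\theta_i|\leq\frac{C\sqrt\kappa}{|z|},\quad|\Delta\theta_i|\leq\frac{C\kappa}{|z|^2},\quad
|\nabla\chi|\leq\frac C{\ell|z|},\quad|\Delta\chi|\leq C\,\frac{\ell^{-2}+\kappa}{|z|^2}.$$
It follows that $|\Delta(\chi\theta_i)|\leq C(\ell^{-2}+\kappa)/|z|^2$.

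\smallskip
\noindent$\bullet$ \emph{Conclusion.} We estimate in two ways the quantity
$$\Sigma:=\sum_i\int f_i\,\Delta(\chi\theta_i)\,d\sigma.$$
The integrands vanish outside $\Omega$, so the bounds above give $\Sigma\leq Cm(\ell^{-1}+\ep)$. On the other hand, we integrate by parts and use (10). On $E$ we have $\chi=1$ and $\sum_i\theta_i{\bf1}_{\{f_i>0\}}=1$, and therefore
$$\Sigma\geq\frac{c_0\,\sigma(E)}{4C_0t^2}-\frac C{t^2}\int_\Omega\kappa\,d\sigma-\frac N{R^2}\,\sigma(\Omega)
\geq\frac{c_0m}{8C_0^2}-Ce^{2\ell}\ep m-C\ep^2m,$$
by (9), (8) and (7). Since $m>0$, we obtain
$$\frac{c_0}{8C_0^2}\leq C\big(\ell^{-1}+e^{2\ell}\ep\big).$$
This is false if $\ell$ is large and $\ep$ is then chosen small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bloch}]
Let $\gamma:=\log2/\log L$. Assume first that $V$ is a curve through $x$, as above. Choose $R_0$ such that $\Phi(x)>-R_0^2$. Then $w_{R_0}\geq1$ near $x$, so Lemma \ref{mono} and Lelong's theorem give $\mu_{R_0}(R_0)\geq b_1$. By (6) we have $m(C_0R_0)\geq b_1C_0^{-3}$. We iterate Proposition \ref{double}. Since $r^{-2}\sigma(B_r)$ is nondecreasing and at least $m(r)$, we get
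$$r^{-2}\,\sigma_V\big(B(x,r)\big)\geq c(x)\,r^\gamma\qquad\hbox{for }r\geq C_0R_0.\leqno(11)$$
Here $c(x)>0$ and $R_0$ depend on $x$, but not on the curve.

If $V$ has dimension $p>1$, choose $x\in V$ with $\pi(x)\notin Z$. For almost every affine subspace $P$ of dimension $g-p+1$ through $x$, the set $V\cap P$ is a curve, and (11) applies to a component containing $x$. By Crofton's formula \cite{Chirka}, $r^{-2p}\sigma_V(B(x,r))$ is a constant multiple of the average over $P$ of $r^{-2}\sigma_{V\cap P}(B(x,r))$. Hence $\underline\rho(V)\geq\gamma$.
\end{proof}

\subsection{An example}

In the algebraic case, one finishes the proof of the Ax--Lindemann theorem by passing to the quotient by the stabilizer. This is not possible here, because a linear projection of $V$ may be bounded; compare \cite{SW} on the Casorati--Weierstrass property for analytic sets.

For $\zeta$ in the unit disk $\bD$, let $u_j(\zeta):=\exp(3\cdot2^j)\,\zeta^{4^j}$, $j\geq1$, and define
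$$F:=\Big(\sum_{j\ {\rm even}}u_j,\ \sum_{j\ {\rm odd}}u_j\Big):\bD\to\bC^2.$$
Suppose that $-\log|\zeta|=2^{-j}t$ with $1\leq t\leq2$. Then $|u_j|=\exp(2^j(3-t))\geq\exp(2^j)$, and for $y=2^l$ we have
$$\log\frac{|u_{j+l}|}{|u_j|}=2^j(y-1)\big(3-(y+1)t\big).$$
This is at most $0$ for $|l|=1$, at most $-\frac38\,2^j$ for $l\leq-2$, and at most $-\frac32\,2^jy$ for $l\geq2$. For $j$ large, $u_j$ therefore dominates the other terms of the same parity, and $|F|\geq|u_j|/2$. In particular $F$ is proper.

By the same estimates, the area of $F$ on the disk of radius $|\zeta|$, which equals $b_1\sum_i4^i|u_i(\zeta)|^2$, is $O(4^j|u_j(\zeta)|^2)$. We apply this to a point of largest modulus in $\{|F|\leq r\}$. There we have $|u_j|\leq2r$ and $2^j\leq\log2r$, so the area of $F$ on $\{|F|\leq r\}$ is $O(r^2\log^2r)$.

Now let $\Gamma$ be a curve of genus at least two in an abelian variety $A_1$, and let $A_2$ be an abelian surface. Let $\phi$ be a nonconstant holomorphic map from a neighborhood of $\ol\bD$ to $\wt\Gamma$. The image $V$ of $(\phi,F)$ is an irreducible closed analytic curve in the universal covering of $A_1\times A_2$, and $n_V(r)=O(\log^2r)$. The Zariski closure of $\pi(V)$ projects onto $\Gamma$, so it is not a translate of a subtorus.

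\medskip
\noindent If $X$ contains no translate of a subtorus of positive dimension and $A$ is an abelian variety, Theorem \ref{exact} shows that one can take $\gamma=2$ and $Z=\emptyset$ in Theorem \ref{bloch}. We do not know what happens in general.

\begin{question}
Can the exponent $\gamma$ in Theorem \ref{bloch} be chosen independently of $X$? Is $\gamma=2$ always admissible?
\end{question}

\end{document}
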